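# Linear generalized Poisson structures: new families, local moduli, and reduction to the Weyl group

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Azcárraga, Perelomov and Pérez Bueno attached a linear generalized Poisson structure to each primitive invariant of a simple Lie algebra. We place these structures in larger families, defined for every Lie algebra, and show that none of the higher-order ones is rigid. For classical algebras of large rank we prove local converses, without assuming invariance. In particular, the scheme of order-four structures on $\mathfrak{sl}_n^*$, $n\ge13$, is locally the product of a smooth space and the commuting scheme of $\mathfrak{sl}_n$. For every simple Lie algebra we also reduce the generalized Jacobi identity for invariant linear multivectors to an equation on a Cartan subalgebra.

## 1. Known and new results

A *generalized Poisson structure* (GPS) is a multivector field of even order whose Schouten bracket with itself vanishes.

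### Previous results

Theorem 5.1 of [1] says that each primitive invariant polynomial of degree $m+1$ on a compact simple Lie algebra $\mathfrak g$ gives a linear GPS of order $2m$ on $\mathfrak g^*$. The strongest later results I know are the following, where $r$ is the rank.

- These $r$ structures are pairwise compatible and define the "higher-order simple Lie algebras" [2, 3, 4].
- Pinczon and Ushirobira [5] proved that every invariant odd form on a semisimple Lie algebra gives a GPS. This is a compatible family of dimension $2^{r-1}$. They also computed the brackets of the standard polynomials on associative algebras.
- De Concini, Papi and Procesi [6] determined $(\bigwedge\mathfrak g^*\otimes\mathfrak g)^{\mathfrak g}$ as a module over the invariant forms. De Concini and Papi [7] identified this module with a module of Weyl group covariants.
- Semisimple Filippov algebras, which satisfy a different identity, are rigid [8].

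### Notation

Put $E=\bigwedge\mathfrak g^*$, $\Gamma=E^{\mathfrak g}$ and $C^p=E^p\otimes\mathfrak g$. Then $C^p$ is the space of linear $p$-vector fields on $\mathfrak g^*$. Let $\xi=\sum\xi^i\otimes e_i\in C^1$ be the identity. Derivations of $E$ act on $C$ through the first factor.

Each $K\in C^p$ defines a derivation $D_K$ of degree $p-1$ by $D_K\xi=K$. Up to sign conventions, the Schouten bracket is given by $D_{[\![K,L]\!]}=[D_K,D_L]$; see [5, §2]. So the linear GPS of even order $p$ form the scheme
$$\mathcal X_p=\{K\in C^p: D_K^2=0\}.$$
"Isomorphic" means conjugate under $GL(\mathfrak g)$.

The Lie–Poisson structure is $y=\frac12[\xi,\xi]\in C^2$. Its coordinates commute, so it can be substituted into polynomials, as in Chevalley's transgression. Up to a nonzero scalar, the structure attached in [1] to an invariant $\psi$ is
$$\Lambda_\psi=\nabla\psi(y).$$

Let $B\subset E$ be the algebra generated by $\Gamma$ and the coordinates of $y$. Let $M$ be the span of the elements $F(y)$, where $F:\mathfrak g\to\mathfrak g$ is an equivariant homogeneous polynomial map of positive degree.

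### New results

**Theorem 1 (existence).** *Let $\mathfrak g$ be any finite-dimensional Lie algebra in characteristic zero. The Schouten bracket vanishes identically on each of the following spaces, so all their elements of even order are GPS.*

*(a) The module $B\cdot M$.*

*(b) The span of $M$ and $\gamma[c(y),\xi]$, for any odd $\gamma\in\Gamma$ and any polynomial map $c:\mathfrak g\to\mathfrak g$.*

*(c) The $\Gamma\cdot\mathcal A(y)$-module generated by $M$ and the elements $[\nabla b(y),\xi]$, $b\in\mathcal A$. Here $\mathfrak g$ has an invariant metric and $\mathcal A$ is any Poisson-commutative algebra of polynomials on $\mathfrak g\cong\mathfrak g^*$.*

The structures of [1] lie in $M$. From now on the ground field is $\mathbb C$.

**Theorem 2 (non-rigidity).** *Let $\mathfrak g$ be simple, $\psi$ a primitive invariant of degree $m+1\ge3$, and $s\in\mathfrak g$ regular semisimple. Then*
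$$\Lambda_\psi+\varepsilon\langle s,y\rangle^{m-1}y$$
*is a GPS for every $\varepsilon$. It is isomorphic to $\Lambda_\psi$ for only finitely many $\varepsilon$.*

The main result is a local converse. For matrix algebras put $\langle a,b\rangle=\operatorname{tr}ab$ and $P=\operatorname{tr}\xi^3$. Let $I\subset E$ be the ideal generated by all $\operatorname{tr}\xi^j$, $j\ge1$. Here $y=\xi^2$, and the structure of order $2m$ in [1] is $\Lambda=y^m$.

**Theorem 3 (local converse).** *Let $\mathfrak g$ be $\mathfrak{sl}_n$, $\mathfrak{so}_n$ or $\mathfrak{sp}_{2n}$, with $m\ge2$ and $n\ge6m+1$. Let $j$ range over $1\le j<m$. For $\mathfrak{so}$ and $\mathfrak{sp}$, take $m$ and $j$ odd.*

*(a) The tangent space of $\mathcal X_{2m}$ at $\Lambda$ is spanned by the orbit directions and the elements of order $2m$ of the forms $\beta y^j$, $\beta\in B$, and $\gamma[c(y),\xi]$ from Theorem 1.*

*(b) Every point of $\mathcal X_{2m}$ near $\Lambda$ is isomorphic to one congruent to $y^m+\sum_jb_j(y)y^j$ modulo $IC$, where $b_j$ is a homogeneous polynomial of degree $m-j$. All choices of the $b_j$ give GPS.*

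*(c) Let $\mathfrak g=\mathfrak{sl}_n$ and $m=2$. Every point of $\mathcal X_4$ near $\Lambda$ is isomorphic to*
$$y^2+\langle a_1,y\rangle y+P[a_2,\xi],\qquad a_1,a_2\in\mathfrak{sl}_n.$$
*This is a GPS if and only if $[a_1,a_2]=0$. As analytic germs with their scheme structures,*
$$(\mathcal X_4,\Lambda)\cong(\mathbb C^{(n^2-1)(n^2-2)},0)\times\bigl(\{(a_1,a_2):[a_1,a_2]=0\},0\bigr).$$

*(d) Let $\mathfrak g=\mathfrak{so}_n$ or $\mathfrak{sp}_{2n}$ and $m=3$. Every point of $\mathcal X_6$ near $\Lambda$ is isomorphic to*
$$y^3+b(y)y+P\bigl([cy,\xi]+\langle e,\xi\rangle y\bigr),$$
*with $b$ a quadratic form, $c\in\operatorname{End}\mathfrak g$ and $e\in\mathfrak g$. This is a GPS if and only if $\langle v,v\rangle$ divides the cubic*
$$\phi(v)=\langle\nabla b(v),[cv,v]\rangle-\langle e,v^3+b(v)v\rangle.$$

For the last result, let $\mathfrak g$ be simple, with Cartan subalgebra $\mathfrak h$ and Weyl group $W$. Put
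$$A=C^{\mathfrak g},\qquad \bar E=\frac{\mathbb C[\mathfrak h]}{(\mathbb C[\mathfrak h]^W_+)}\otimes\bigwedge\mathfrak h^*,\qquad \bar A=(\bar E\otimes\mathfrak h)^W.$$
Let $t,\theta\in\bar E\otimes\mathfrak h$ be the even and odd coordinate vectors, of degrees 2 and 1. Let $\bar d$ be the odd derivation with $\bar d\theta=t$ and $\bar dt=0$. For $\kappa\in\bar A$ of degree $p$, define a derivation of $\bar E$ by
$$\bar D_\kappa\theta=\kappa,\qquad \bar D_\kappa t=2(-1)^{p-1}\bar d\kappa.$$

**Theorem 4 (invariant structures).** *Let $\mathfrak g$ be any simple Lie algebra.*

*(a) There is an explicit graded isomorphism $A\to\bar A$, $K\mapsto\bar K$, with $\overline{D_KL}=\bar D_{\bar K}\bar L$. In particular, an invariant $K$ of even order is a GPS if and only if $\bar D_{\bar K}\bar K=0$.*

*(b) The invariant linear GPS compatible with the Lie–Poisson structure are exactly the elements of even order in $\Gamma\cdot M$. For $r\ge2$ they span a space of dimension $r2^{r-2}$.*

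For $E_8$ this dimension is 512, compared with 128 in [5] and 8 in [1]. Part (b) is a short consequence of [6] and Theorem 1. The new content of (a), relative to [7], is that the isomorphism computes the Schouten bracket.

**Scope.** The bound $n\ge6m+1$ is not claimed to be sharp. Theorem 3 gives the complete local equations for the first higher structure of each classical series. For larger $m$ it does not determine the terms in $IC$. Theorem 4(a) is a criterion, and I do not list all its solutions.

## 2. Proof of Theorem 1

For every $K$ we have $D_Ky=[K,\xi]$. Put $d=D_y$ and $R_a=D_{[a,\xi]}$ for $a\in\mathfrak g$. The definitions and the Jacobi identity give
$$dy=0,\qquad R_ay=[a,y],\qquad [R_a,R_b]=-R_{[a,b]},\qquad d=\tfrac12\sum\xi^iR_{e_i}.$$
The algebra $\Gamma$ is the common kernel of the $R_a$, so $d\Gamma=0$.

An element $K\in C^p$ is invariant exactly when $R_aK=[a,K]$ for all $a$. Equivalently, $D_K$ commutes with all $R_a$. In that case $D_K$ preserves $\Gamma$ and $dK=\frac12[\xi,K]$. Hence
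$$D_Ky=2(-1)^{p-1}dK,\qquad [\![y,K]\!]=-dK\qquad(K\text{ invariant}).\tag{1}$$

Let $F$ be equivariant of degree $m\ge1$. We claim that $D_{F(y)}$ kills $B$. It kills $y$ by (1), since $d(F(y))=0$. The element $u=F'(y)\xi$ is invariant and $du=mF(y)$. Thus $mD_{F(y)}=-[d,D_u]$. This operator kills $\Gamma$, because $D_u\Gamma\subset\Gamma$ and $d\Gamma=0$. The claim follows, and it implies $[\![M,M]\!]=0$.

For $\alpha,\beta\in E$ and derivations $D_1,D_2$, we have
$$[\alpha D_1,\beta D_2]=\alpha D_1(\beta)D_2\pm\beta D_2(\alpha)D_1\pm\alpha\beta[D_1,D_2].\tag{2}$$
This proves (a).

For a polynomial map $c$, put $R_c=\sum c^i(y)R_{e_i}$, the derivation of $[c(y),\xi]$. It kills $\Gamma$ and commutes with every $D_{F(y)}$. So (2) proves (b).

For (c), write $\{b_1,b_2\}(v)=\langle v,[c_1(v),c_2(v)]\rangle$ with $c_i=\nabla b_i$. Then $R_{c_1}(b_2(y))=-\{b_1,b_2\}(y)$. Moreover $[R_{c_1},R_{c_2}]=R_c$, where
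$$c(v)=c_2'(v)[c_1,v]-c_1'(v)[c_2,v]-[c_1,c_2]=-\nabla\{b_1,b_2\}(v).$$
The last equality uses the symmetry of the Hessians $c_i'$. Both expressions vanish for $b_1,b_2\in\mathcal A$, so (2) proves (c). ∎

## 3. Proof of Theorem 2

Write $y_a=\langle a,y\rangle$, $\xi_a=\langle a,\xi\rangle$ and $K=y_s^{m-1}y$. By Theorem 1(a), the line $\Lambda_\psi+\varepsilon K$ consists of GPS.

Suppose infinitely many of its points lie in the orbit of $\Lambda_\psi$. Then the line lies in the orbit closure. The orbit is smooth and open in its closure, so $K=T\cdot\Lambda_\psi$ for some $T\in\mathfrak{gl}(\mathfrak g)$.

Let $\mathfrak h$ be the centralizer of $s$. The corresponding torus fixes $K$ and $\Lambda_\psi$. By averaging, we may assume it commutes with $T$. Every root vector $z=e_\alpha$ is then an eigenvector of $T$ and of its adjoint.

The tensor $\langle v_0,\Lambda_\psi(v_1,\dots,v_{2m})\rangle$ is alternating [1, Theorem 5.1]. It follows that $\langle z,(T\cdot\Lambda_\psi)(z,v_2,\dots,v_{2m})\rangle=0$. In terms of the contraction $\iota_z$, this says $\iota_z\langle z,K\rangle=0$.

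On the other hand, $\iota_zy=[z,\xi]$ gives
$$\iota_z\langle z,K\rangle=(m-1)\,\alpha(s)\,y_s^{m-2}\,\xi_z\,y_z.\tag{3}$$
Since $m\ge2$, the rank is at least two. Choose $\alpha=\alpha_1+\alpha_2$ to be a sum of adjacent simple roots. The 3-form $\xi_zy_z$ is nonzero on $(e_{-\alpha},e_{-\alpha_1},e_{-\alpha_2})$, and hence nonzero on $\mathfrak h^\perp$.

The form $y_s$ is symplectic on $\mathfrak h^\perp$, which has dimension $2N=rh$, with $h$ the Coxeter number. By the linear Lefschetz theorem, multiplication by $y_s^k$ is injective on 3-forms for $k\le N-3$. Since $m$ is an exponent, $m\le h-1\le N-1$. So (3) is nonzero, a contradiction. ∎

## 4. The deformation complex

Fix $\Lambda=y^m$ and put $\delta=[\![\Lambda,\cdot]\!]:C^p\to C^{p+2m-1}$. The tangent space of $\mathcal X_{2m}$ at $\Lambda$ is $\ker\delta\cap C^{2m}$. The tangent space of the orbit is $\delta C^1$.

We compute by stable invariant theory. Loday–Quillen, Tsygan, Loday–Procesi and Hanlon used this method for ordinary Lie algebra homology; see [11, 12]. Until Proposition 7, $\mathfrak g$ is the Lie algebra of $G=GL_n$, $O_n$ or $Sp_{2n}$, with defining representation $V$.

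Let $x$ be a generic even matrix in $\mathfrak g$. Identify $K\in C$ with the function $\operatorname{tr}(xK)$, which is linear in $x$. Let $\lambda$ and $\rho$ denote left and right multiplication by $y$, and put
$$\mu=\xi x-x\xi,\qquad q=\sum_{i=0}^{m-1}\lambda^i\rho^{m-1-i}.$$
For $K\in C^p$ we have $\delta K=D_\Lambda K+(-1)^pq(K\xi-(-1)^p\xi K)$. Graded cyclicity of the trace gives
$$\operatorname{tr}(x\,\delta K)=\operatorname{tr}(x\,D_\Lambda K)+\operatorname{tr}((q\mu)K).$$
So $\delta$ acts as the odd derivation
$$\delta\xi=y^m,\qquad\delta x=q\mu.\tag{4}$$

### Paths and loops

Let $\mathcal R$ be the span of the nonempty words in an odd letter $\xi$ and an even letter $x$, graded by the number of letters $\xi$. Let $\mathcal L$ be its quotient by graded commutators. For $O_n$ and $Sp_{2n}$, also impose $w=w^*$ in $\mathcal L$, where $*$ is the graded anti-involution with $\xi^*=-\xi$ and $x^*=-x$. Write $\operatorname{tr}w$ for the class of $w$ in $\mathcal L$.

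Formula (4) defines a derivation of $\mathcal R$. It descends to $\mathcal L$, since it commutes with $*$ when $m$ is odd. Subscripts on $\mathcal R$ and $\mathcal L$ count the letters $x$.

Let $\mathcal T_k\subset(\operatorname{End}V)^{\otimes k}$ be the common kernel of all $G$-invariant contractions of two indices. Define
$$\mathcal G_k=\text{the part linear in $x$ of }\ \bigoplus_\pi\mathcal R^{\otimes k}\otimes\operatorname{Sym}(\mathcal L).$$
Here $\operatorname{Sym}$ is the graded symmetric algebra, and $\pi$ runs over the pairings of the $2k$ indices. For $GL_n$, upper indices are paired with lower ones. For each $\pi$ we fix an order and an orientation of its pairs.

A *diagram* $(\pi;w_1,\dots,w_k)\prod_l\operatorname{tr}v_l$ defines a $G$-map $\mathcal T_k\to C$: contract the $i$-th pair of indices with the matrix $w_i$, then multiply by the traces. We call the $w_i$ *paths* and the traces *loops*.

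**Lemma 5.** *The evaluation $\mathcal G_k\to\operatorname{Hom}_G(\mathcal T_k,C)$ is surjective and commutes with $\delta$. It is injective in degree $p$ if $n\ge k+p+1$.*

*Proof.* It commutes with $\delta$ by (4).

The space $C^p$ is the space of coinvariants of $(\operatorname{End}V)^{*\otimes(p+1)}$ under a finite group $\Sigma$. This group permutes the first $p$ factors with signs. For $O_n$ and $Sp_{2n}$ it also applies $a\mapsto-a^*$ to individual factors. Therefore $\operatorname{Hom}_G((\operatorname{End}V)^{\otimes k},C^p)$ is the space of $\Sigma$-coinvariants of the invariant multilinear forms in $k+p+1$ matrices.

By Weyl's first fundamental theorem, these forms are spanned by complete contractions. They are independent when $n\ge k+p+1$. To isolate one contraction, evaluate on a tensor that assigns a different dual pair of basis vectors to each contracted pair of indices.

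Following the indices decomposes a complete contraction into $k$ paths, possibly empty, and some loops. Passing to $\Sigma$-coinvariants forgets the numbering of the letters $\xi$ and, for $O_n$ and $Sp_{2n}$, the orientation of each letter. The ends of the paths are labelled. So the only remaining relations are the signed rotations, reversals and permutations of loops, which are the relations defining $\operatorname{Sym}(\mathcal L)$.

By complete reducibility, restriction to $\mathcal T_k$ is surjective, and its kernel is spanned by the maps that factor through a contraction. This kernel is the span of the diagrams with an empty path. ∎

**Lemma 6.** *The four basic complexes have the following cohomology.*

1. *$H(\mathcal R_0)$ has basis $y,\dots,y^{m-1}$.*
2. *$H(\mathcal R_1)=\bigl(\mathbb C[\lambda,\rho]/(q,\lambda^m)\bigr)\mu$.*
3. *$H(\mathcal L_0)=\mathcal L_0$ is spanned by traces of odd powers of $\xi$, and $\operatorname{tr}\xi^3\ne0$.*
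4. *$H(\mathcal L_1)$ has basis $\operatorname{tr}(xy^j)$, $0\le j<m$, with $j$ odd for $O_n$ and $Sp_{2n}$.*

*Proof.* We have $\delta y=0$ and $\delta(\xi y^j)=y^{j+m}$, which gives (1). Traces of positive even powers of $\xi$ vanish by graded cyclicity, while rotation and reversal both fix $\xi^3$. This gives (3).

The space $\mathcal R_1$ is free over $\mathbb C[\lambda,\rho]$ on $x,\xi x,x\xi,\xi x\xi$. Hence it is also free on $\xi x,x,\xi\mu,\mu$. Using $\xi\mu+\mu\xi=(\lambda-\rho)x$, we find
$$\delta\mu=(\lambda^m-\rho^m)x-q(\lambda-\rho)x=0.$$
Also
$$\delta(\xi x)=\lambda^mx-q\,\xi\mu,\qquad\delta x=q\mu,\qquad\delta(\xi\mu)=\lambda^m\mu.$$
This is the Koszul complex of $(q,\lambda^m)$. These two polynomials are coprime, so they form a regular sequence. This gives (2).

The space $\mathcal L_1$ has basis $\operatorname{tr}(x\xi^i)$, $i\ge0$, with $i\equiv1,2\pmod4$ for $O_n$ and $Sp_{2n}$. Since $\operatorname{tr}(\mu y^a)=0$ and $\operatorname{tr}(\mu\xi y^a)=-2\operatorname{tr}(xy^{a+1})$, we get
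$$\delta\operatorname{tr}(xy^j)=0,\qquad\delta\operatorname{tr}(x\xi y^j)=(1-2m)\operatorname{tr}(xy^{j+m}).$$
This gives (4). ∎

By the Künneth formula, $H(\mathcal G_k)$ is obtained from $\mathcal G_k$ by replacing each space of paths or loops by its cohomology.

**Proposition 7.** *Assume the hypotheses of Theorem 3 and let $p\le2m$. Modulo coboundaries, every cocycle in $C^p$ is a sum of terms $\beta y^j$, with $j$ as in Theorem 3, and $\beta[a,\xi]$, with $a\in\mathfrak g$. Each $\beta$ is a polynomial in the entries of $y$ and the traces of powers of $\xi$.*

*The same holds in the complex $C/IC$, with each $\beta$ a polynomial in the entries of $y$ alone.*

*Proof.* First take $\mathfrak g=\mathfrak{gl}_n$, $\mathfrak{so}_n$ or $\mathfrak{sp}_{2n}$, allowing $j=0$ for $\mathfrak{gl}_n$.

An irreducible submodule of $(\operatorname{End}V)^{\otimes k}$ either lies in $\mathcal T_k$ or embeds in $(\operatorname{End}V)^{\otimes(k-1)}$ by a contraction. So every irreducible module of cocycles in $C^p$ is the image of a $G$-map from some $\mathcal T_k$ with $k\le p+1$. Lift this map to $\mathcal G_k$. The lift is a cocycle by Lemma 5, because
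$$k+(p+2m-1)+1\le6m+1\le n.$$

By Lemma 6, the lift is cohomologous to a sum of diagrams built from paths $y^a$, loops $\operatorname{tr}\xi^i$, and one factor $y^a\mu y^b$ or $\operatorname{tr}(xy^j)$. Since $\operatorname{tr}(a\mu)=\operatorname{tr}(x[a,\xi])$ and $\mu$ is $\mathfrak g$-valued, the entries of $\mu$ correspond to the cochains $[a,\xi]$. This proves the first assertion.

The functor $\operatorname{Hom}_G(\mathcal T_k,\cdot)$ is exact and the generators of $I$ are invariant. So passing to $C/IC$ removes exactly the diagrams with a loop in $\mathcal L_0$. The same argument proves the second assertion.

Finally, write $\mathfrak{gl}_n=\mathfrak{sl}_n\oplus\mathbb C$. The expressions $y$ and $D_Ky$ depend only on the traceless parts of $\xi$ and $K$, and $\operatorname{tr}y^m=0$. Thus the natural inclusion and projection make $C(\mathfrak{sl}_n)$ a direct summand of the complex $C(\mathfrak{gl}_n)$. Both maps respect $IC$. Projecting gives the result for $\mathfrak{sl}_n$ and removes the terms with $j=0$. ∎

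## 5. Proof of Theorem 3

Part (a) follows from Proposition 7 and Theorem 1. Indeed, in even order the coefficient of $[a,\xi]$ is odd, so it is a sum of odd invariant forms times polynomials in $y$.

For the other parts we use a form of the slice argument of Kuranishi and Nijenhuis–Richardson.

**Lemma 8.** *Let $\mathcal Y\subset C^{2m}$ and $\mathcal O\subset C^{4m-1}$ be subspaces such that*

*(i) $[\![\Lambda+Y,\Lambda+Y]\!]\in\mathcal O$ for all $Y\in\mathcal Y$;*

*(ii) $\delta^{-1}(\mathcal O)\subset\mathcal Y+\delta C^1$.*

*Then every point of $\mathcal X_{2m}$ near $\Lambda$ is isomorphic to a point of $\Lambda+\mathcal Y$. If also $\mathcal Y\cap\delta C^1=0$, then*
$$(\mathcal X_{2m},\Lambda)\cong(\delta C^1,0)\times(\mathcal X_{2m}\cap(\Lambda+\mathcal Y),\Lambda).$$

*Proof.* Replace $\mathcal Y$ by a complement of $\mathcal Y\cap\delta C^1$ in it. Choose decompositions $C^{2m}=\delta C^1\oplus\mathcal Y\oplus\mathcal Z$ and $C^1=\ker\delta\oplus\mathcal U$. The map
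$$\mathcal U\times\mathcal Y\times\mathcal Z\to C^{2m},\qquad(T,Y,Z)\mapsto e^T\cdot(\Lambda+Y+Z)$$
is a local analytic isomorphism at the origin. By equivariance, the ideal of $\mathcal X_{2m}$ pulls back to the ideal generated by the coordinates of $[\![\Lambda+Y+Z,\Lambda+Y+Z]\!]$.

By (i), this bracket is congruent to $[\![2\Lambda+2Y+Z,Z]\!]$ modulo $\mathcal O$. By (ii), the linear map
$$[\![2\Lambda+2Y+Z,\ \cdot\ ]\!]:\mathcal Z\to C^{4m-1}/\mathcal O$$
is injective at $Y=Z=0$. It therefore has an analytic left inverse nearby. Hence the ideal contains the coordinates of $Z$, which proves both statements. ∎

**Part (b).** Take $\mathcal Y=\{\sum b_j(y)y^j\}+(IC)^{2m}$ and $\mathcal O=(IC)^{4m-1}$.

By Section 2, the derivation of $y^m+\sum b_j(y)y^j$ has square zero and preserves $I$. The derivation of an element of $IC$ maps $E$ into $I$. This gives (i). Condition (ii) is the second assertion of Proposition 7, since the terms $b(y)[a,\xi]$ have odd order.

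**A formula for (c) and (d).** Let $D_0=D_\Lambda+b(y)d$, and let $U$ be an even derivation with $UP=0$. Since $D_0^2=0$, $D_0P=0$ and $P^2=0$, we have
$$(D_0+PU)^2=P[U,D_0].\tag{5}$$

**Part (c).** Take
$$\mathcal Y=\{\langle a_1,y\rangle y+P[a_2,\xi]\},\qquad\mathcal O=\{P\langle a,y\rangle y:a\in\mathfrak{sl}_n\}.$$
With $U=R_{a_2}$, the square in (5) is $P\langle[a_1,a_2],y\rangle d$. This gives (i). Proposition 7 gives $\ker\delta\cap C^4=\mathcal Y+\delta C^1$.

For $GL_n$ we have $\mathcal T_1=\mathfrak{sl}_n$. By Lemma 6, the three one-path diagrams
$$(y)\operatorname{tr}(xy),\qquad(\mu)\operatorname{tr}\xi^3,\qquad(y)\operatorname{tr}\xi^3\operatorname{tr}(xy)$$
are independent in $H(\mathcal G_1)$. By Lemma 5 and Schur's lemma, the resulting maps $\mathfrak{sl}_n^{\oplus2}\to H^4(C)$ and $\mathfrak{sl}_n\to H^7(C)$ are injective. This holds for the $\mathfrak{gl}_n$ complex, and hence for its $\mathfrak{sl}_n$ summand, which contains these cocycles.

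Thus $\mathcal Y\cong\mathfrak{sl}_n^{\oplus2}$ and $\mathcal O\cong\mathfrak{sl}_n$, and neither contains a nonzero coboundary. This gives (ii). It also shows that the equations on $\Lambda+\mathcal Y$ are exactly the entries of $[a_1,a_2]$.

Proposition 7 with $p=1$ gives $\ker\delta\cap C^1=\operatorname{ad}\mathfrak{sl}_n$. So $\dim\delta C^1=(n^2-1)(n^2-2)$, and Lemma 8 finishes (c).

**Part (d).** Let $\mathcal Y$ be the space of perturbations in the statement, and let $\mathcal O=\{P\chi(y)y:\chi\text{ a cubic form}\}$. With $U=R_c+\langle e,\xi\rangle d$, the square in (5) is
$$P\bigl(R_c(b(y))-D_0\langle e,\xi\rangle\bigr)d=P\phi(y)d.$$
This gives (i). Proposition 7 gives $\ker\delta\cap C^6\subset\mathcal Y+\delta C^1$.

We now analyse the map $\chi\mapsto P\chi(y)y$. Every constituent of $S^3\mathfrak g^*$ occurs in some $\mathcal T_k$ with $k\le3$. By the first fundamental theorem, $\operatorname{Hom}_G(\mathcal T_k,S^3\mathfrak g^*)$ is spanned by diagrams in one even letter $v$.

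Odd traces vanish on $\mathfrak g$, so diagrams containing a loop give multiples of $\langle v,v\rangle$. These map to zero, since $\operatorname{tr}y^2=0$. The diagrams without loops map, up to sign, to
$$(\pi;y^{a_1},\dots,y^{a_k})\operatorname{tr}\xi^3\operatorname{tr}(xy),\qquad a_i\ge1,\quad\sum a_i=3.$$
These are independent in $\mathcal G_k$. For $k=2,3$ they are independent in cohomology by Lemma 6. For $k=1$ they correspond to the cubics $\langle e,v^3\rangle$.

Lemma 5 applies, since $n\ge19>3+11+1$. Therefore $P\chi(y)y=0$ exactly when $\langle v,v\rangle$ divides $\chi$. Moreover, every coboundary in $\mathcal O$ has the form
$$P\langle e,y^3\rangle y=-\delta(P\langle e,\xi\rangle y)\in\delta\mathcal Y.$$
This gives (ii) and the stated criterion. ∎

## 6. Proof of Theorem 4

Choose basic invariants $\psi_1=\frac12\langle v,v\rangle,\psi_2,\dots,\psi_r$, of nondecreasing degrees $m_i+1$. Put
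$$F_i=\nabla\psi_i,\qquad H_i=F_i',\qquad f_i=F_i(y),\qquad u_i=H_i(y)\xi,\qquad P_i=\langle\xi,f_i\rangle.$$
The maps $F_i$ preserve $\mathfrak h$. Define $\bar f_i,\bar u_i,\bar P_i$ by the same formulas with $(t,\theta)$ in place of $(y,\xi)$. The isomorphism will send each of these elements to its barred version.

We use the following published results.

- The equivariant polynomial maps $\mathfrak g\to\mathfrak g$ form a free module over the invariant polynomials, with basis $F_1,\dots,F_r$ (Kostant [9]).
- The $W$-invariant polynomial differential forms on $\mathfrak h$ form the exterior algebra over $\mathbb C[\mathfrak h]^W$ on the differentials of the $\psi_i$ (Solomon [10]). Hence $\bar E^W=\bigwedge(\bar P_1,\dots,\bar P_r)$.
- We have $\Gamma=\bigwedge(P_1,\dots,P_r)$ by transgression, and $\dim A=r2^r$ by a theorem of Kostant; both are recalled in [6]. The $f_i$ are independent over $\Gamma'=\bigwedge(P_1,\dots,P_{r-1})$ [6, Theorem 1.1].

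Since $du_i=m_if_i$ and $df_i=0$, the last item shows that the $f_i,u_i$ form a $\Gamma'$-basis of $A$.

**Part (b).** By (1), an invariant $K$ commutes with $y$ exactly when $dK=0$. In the basis just given, this means $K\in\bigoplus\Gamma'f_i$. Theorem 1 shows that this space equals $\Gamma\cdot M$ and that its elements of even order are GPS. Its even part has dimension $r2^{r-2}$ when $r\ge2$.

**Part (a).** Identify $\Gamma$ with $\bar E^W$ by $P_i\mapsto\bar P_i$. We have $\bar d\bar P_i=(m_i+1)\psi_i(t)=0$, so $\bar d$ kills $\bar E^W$. The formula for $\bar D_\kappa$ therefore sends $\psi_i(t)$ to $\pm2\bar d\langle\kappa,\bar f_i\rangle=0$. Hence $\bar D_\kappa$ is well defined on $\bar E$. It also follows that $\bar D_{\gamma\kappa}=\gamma\bar D_\kappa$ for $\gamma\in\Gamma$.

*Step 1: equivariant maps.* We have $(m_i+1)\psi_i(y)=dP_i=0$. Write an equivariant polynomial map as $F=\sum c_kF_k$, with each $c_k$ a polynomial in the $\psi_l$. Then
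$$F(y)=\sum_kc_k(0)f_k,\qquad F'(y)\xi=\sum_kc_k(0)u_k+\sum_{k,l}\frac{\partial c_k}{\partial\psi_l}(0)P_lf_k.\tag{6}$$
The same formulas hold with $(t,\theta)$ and bars.

*Step 2: pairings.* Let $T$ be a product of Hessians $H_i$. We claim that the identification $\Gamma=\bar E^W$ carries
$$\langle f_i,f_k\rangle,\qquad\langle T(y)\xi,f_k\rangle,\qquad\langle T(y)\xi,u_k\rangle$$
to the corresponding expressions in $(t,\theta)$.

The first is the value of an invariant polynomial of positive degree, so it vanishes on both sides. The second is $\langle\xi,(T^*F_k)(y)\rangle$, so (6) applies.

The third is $\langle S(y)\xi,\xi\rangle$ with $S=H_kT$. At a regular point $s\in\mathfrak h$, each $H_i(s)$ preserves $\mathfrak h$. By equivariance, it acts on both $\mathfrak g_\alpha$ and $\mathfrak g_{-\alpha}$ by the scalar $\alpha(F_i(s))/\alpha(s)$. Hence $S(s)$ is symmetric on $\mathfrak h^\perp$, and the 2-form $\langle S(s)\xi,\xi\rangle$ lies in $\bigwedge^2\mathfrak h^*$. Solomon's theorem and Chevalley restriction give invariant polynomials $c_{ab}$ with
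$$\langle S(v)\xi,\xi\rangle=\sum_{a<b}c_{ab}(v)\langle\xi,F_a(v)\rangle\langle\xi,F_b(v)\rangle$$
for $v\in\mathfrak h$. By invariance and density this holds for all $v\in\mathfrak g$. Both substitutions therefore give $\sum c_{ab}(0)P_aP_b$, which proves the claim.

*Step 3: the isomorphism.* The $\Gamma$-valued pairing on $A$ is nondegenerate. Indeed, its top-degree part is the restriction to invariants of a nondegenerate invariant pairing on the completely reducible module $C$.

Let $\Phi$ be the free $\Gamma$-module on symbols $f_i,u_i$. It maps onto $A$, and it maps to $\bar A$. By Step 2, the two pulled-back pairings agree. Nondegeneracy on $A$ gives
$$\ker(\Phi\to\bar A)\subset\ker(\Phi\to A).$$
The coinvariant algebra is the regular representation of $W$, so $\dim\bar A=r2^r=\dim A$. Hence the kernels are equal and $\Phi\to\bar A$ is onto. We obtain a $\Gamma$-linear isometry $K\mapsto\bar K$ from $A$ onto $\bar A$.

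By (6), it sends $F(y)$ to $F(t)$ and $F'(y)\xi$ to $F'(t)\theta$. By Step 2 and nondegeneracy, it also sends $T(y)\xi$ to $T(t)\theta$.

*Step 4: products.* By (1), $D_{f_i}y=0$ and $D_{u_i}y=2m_if_i$. Put $F_{ij}=H_jF_i$, an equivariant polynomial map. The chain rule gives
$$D_{f_i}f_j=0,\qquad D_{f_i}u_j=F_{ij}(y),\qquad D_{u_i}f_j=2m_iF_{ij}(y),$$
$$D_{u_i}u_j=2m_iF_{ij}'(y)\xi+(1-2m_i)H_j(y)H_i(y)\xi.$$
By definition, $\bar D_{\bar f_i}t=0$ and $\bar D_{\bar u_i}t=2m_i\bar f_i$. So the same four formulas hold with bars.

Step 3 now gives $\overline{D_KL}=\bar D_{\bar K}\bar L$ whenever $K$ and $L$ are among the $f_i,u_i$. For such $K$, the actions of $D_K$ and $\bar D_{\bar K}$ on $\Gamma$ also agree, because $P_j=\langle u_1,f_j\rangle$ and the map is an isometry. The Leibniz rule in $L$ and $\Gamma$-linearity in $K$ extend the identity to all of $A$.

Finally, for $K$ of even order, $D_K^2$ is a derivation with $D_K^2\xi=D_KK$. So $K$ is a GPS exactly when $\bar D_{\bar K}\bar K=0$. ∎
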